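\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Global rough solutions for mZK]{Global well-posedness for the modified Zakharov--Kuznetsov equation in $H^{\frac14}(\R^2)$ and for its defocusing generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modified Zakharov--Kuznetsov equation in the plane is locally well-posed in $H^s$ for $s\geq\frac14$, and its flow map is not $C^3$ for $s<\frac14$ (Kinoshita, 2022). We prove that it is globally well-posed for all $s\geq \frac14$, the endpoint included, for arbitrary data in the defocusing case and below the ground state mass in the focusing case. We also prove global well-posedness at every subcritical regularity for the defocusing equations with higher odd powers in the plane, and for the defocusing cubic equation in $\R^3$. The proof combines the I-method with a resonant decomposition into shells of logarithmically small thickness and with a long-time interaction estimate.
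\end{abstract}

\maketitle

\section{Introduction}

We study real-valued solutions of the generalized Zakharov--Kuznetsov equation
\begin{equation}\label{ZK}
\left\{\begin{aligned}
&\partial_tu+\partial_x\Delta u=\mu\,\partial_x(u^{k+1}),\qquad (x,y)\in\R\times\R^{d-1},\ t\in\R,\\
&u(0)=u_0\in H^s(\R^d).
\end{aligned}\right.
\end{equation}
Here $k\geq2$ is even, $\mu=1$ is the defocusing sign and $\mu=-1$ the focusing one. The equation with quadratic nonlinearity models ion-acoustic waves in a magnetized plasma \cite{ZK}, and the case $k=2$ is called the modified Zakharov--Kuznetsov equation (mZK). The scaling $u\mapsto\lambda^{2/k}u(\lambda^3t,\lambda x,\lambda y)$ gives the critical exponent $s_c=\frac d2-\frac2k$. In particular, the planar mZK equation is mass-critical.

The local theory is in a satisfactory state. For the planar mZK equation, local well-posedness was proved by Biagioni and Linares \cite{BL} for $s=1$, by Linares and Pastor \cite{LP09} for $s>\frac34$, and by Ribaud and Vento \cite{RV} for $s>\frac14$. Kinoshita \cite{Ki} reached $s=\frac14$ and showed that the flow map is not $C^3$ below this exponent. The whole range $s>s_c$ was covered in \cite{RV} for $d=2$, $k\geq4$, and by Gr\"unrock \cite{Gr} for $d=3$, $k=2$.

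Much less is known about large global solutions. The conservation laws give global solutions in $H^1$ when $\mu=1$. They also do so for the focusing planar mZK equation when $\|u_0\|_{L^2}<\|Q\|_{L^2}$, where $Q$ is the positive radial $H^1$ solution of $\Delta Q-Q+Q^3=0$. For the planar mZK equation, Linares and Pastor \cite{LP11} reached $s>\frac{53}{63}$ by Fourier truncation. Bhattacharya, Farah and Roudenko \cite{BFR} reached $s>\frac34$ by the I-method of \cite{CKSTT02}. To our knowledge, the best range so far is $s>\frac23$; see Nowicki-Koth \cite{NK}. For the other equations considered below we know of no large data global result below $H^1$.

We close the gap between the local and the global theory.

\begin{thm}\label{main}
The Cauchy problem \eqref{ZK} is globally well-posed in $H^s(\R^d)$ in each of the following cases:
\begin{itemize}
\item[(A)] $d=2$, $k=2$, $s\geq\frac14$, and either $\mu=1$, or $\mu=-1$ and $\|u_0\|_{L^2}<\|Q\|_{L^2}$;
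\item[(B)] $d=2$, $k\geq4$ even, $\mu=1$, and $s>1-\frac2k$;
\item[(C)] $d=3$, $k=2$, $\mu=1$, and $s>\frac12$.
\end{itemize}
\end{thm}

The same estimates apply to focusing solutions of arbitrary mass. Mass concentration was previously proved for $s>\frac{17}{18}$ by Bhattacharya \cite{Bh}.

\begin{thm}\label{conc}
Let $d=k=2$ and $\mu=-1$. Suppose that the solution with datum $u_0\in H^{\frac14}(\R^2)$ has a finite maximal existence time $T^*$. Then there are $t_n\to T^*$ and discs $B_n\subset\R^2$ whose radii tend to zero, such that
$$
\liminf_{n\to\infty}\int_{B_n}u(t_n)^2\,dx\,dy\geq\|Q\|_{L^2}^2.
$$
\end{thm}

Our use of the I-method resembles in part the way in which Miao, Wu and Xu \cite{MWX} reached the endpoint of the local theory for the derivative Schr\"odinger equation; see also \cite{CKSTT08}. They divide the interactions which change the modified energy $E(Iu)$ into a non-resonant part, treated with a correction term, and a resonant part, confined to a carefully chosen thin set. For \eqref{ZK}, a wave of frequency $(\xi,\eta)$ travels in the negative $x$-direction with speed $3\xi^2+|\eta|^2$. Let $N$ be the frequency parameter of the operator $I$. We call an interaction resonant if all the speeds agree up to a factor $1+O(1/\log N)$. Every other interaction gains a power of $N$.

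The gain has to hold on time intervals on which the low frequencies are far from a linear wave. For this we use a functional which pairs the energy density of $Iu$ with the mass of a high frequency wave on one side of it. Its multiplier is essentially $1/\sigma$, where $\sigma$ is the $x$-frequency exchanged between the two. For a wave of frequency $K$ the resonance function is roughly $K^2\sigma$, so this functional is analogous to a correction term. It belongs to the family of Kato's smoothing identity \cite{Ka} and of the interaction Morawetz identities \cite{CKSTT04,PV}.

Several ingredients of this step come from work on the Schr\"odinger equation. Dodson \cite{Do} combined the I-method with long-time estimates proved by induction on the frequency. The pairing of high frequency mass with low frequency energy, through a weight with small spectrum, is due to Su and Zhao \cite{SZ}. Wang \cite{W1,W2} developed related arguments in two dimensions, and in \cite{W2} reduced higher powers to integrals of the form $\iint f^2g^k$, as we do below.

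The endpoint $s=\frac14$ brings a further difficulty. The Hessian of the dispersion relation degenerates along two lines, and as a result the resonant interactions gain no power of $N$ at all. An induction which multiplies the frequency threshold by a constant at each step cannot absorb them. But a resonant interaction moves the frequency only by a factor $1+O(1/\log N)$. We can therefore double the length of the time interval at the price of one thin shell, and $O(\log N)$ doublings cost only a constant factor in frequency. This dictates the thickness of the resonant set.

\begin{remark}
For the planar mZK equation, an increment bound $N^{-a}$ on unit time intervals yields global solutions for $s>\frac3{3+a}$ by the usual iteration. The ranges $s>\frac34$ and $s>\frac23$ correspond to $a=1$ and $a=\frac32$, whereas $s=\frac14$ would require $a\geq9$. We do not add up local increments, but estimate the increment on the whole time interval.
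\end{remark}

\begin{remark}
The mass condition in {\rm(A)} is the one under which the energy is coercive. Slightly above this mass there are $H^1$ solutions which blow up in finite or infinite time \cite{FHRY}. We do not treat $s=s_c$ in {\rm(B)} and {\rm(C)}, and we make no claim about scattering.
\end{remark}

Section 2 contains the notation and the linear estimates. The modified energies are introduced in Section 3, and the resonant decomposition in Section 4. In Section 5 we bound the increments of the modified energies and deduce the interaction estimate. Section 6 carries out the induction on time and frequency. The theorems are proved in Section 7.

\section{Notations and preliminary estimates}

From now on $d,k,\mu,s$ are as in Theorem \ref{main}, with $s<1$. In case (A), the condition $\|u_0\|_{L^2}<\|Q\|_{L^2}$ is not imposed before Section 7. We put $s_*=\frac14$ in case (A) and $s_*=s_c$ otherwise, so that $s\geq s_*$. We also put
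\begin{equation}\label{param}
\alpha=s-s_c\in(0,1),\qquad \delta=\frac{\alpha}{16k},\qquad \beta=\frac{\delta}{k+2},\qquad \theta=\frac1{10k}.
\end{equation}
Note that $k(\frac d2-s)=2-k\alpha$.

We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $d,k,s$. A bound $X\lesssim K^{a+}$ means that $X\leq C_\gamma K^{a+\gamma}$ for every $\gamma>0$. Functions of the space variables are real-valued, $\|\cdot\|_r$ is the norm of $L^r(\R^d)$, and $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$. The letter $J$ denotes a compact time interval with $|J|\leq1$. The symbols $\iint$ and $L^r_J$ refer to $J\times\R^d$.

The \emph{spectrum} of a function is the support of its Fourier transform in the space variables. The group $S(t)=e^{-t\partial_x\Delta}$ has the symbol $e^{it\omega(\zeta)}$, where $\zeta=(\xi,\eta)$ and $\omega=\xi^3+\xi|\eta|^2$. We measure frequencies with the norm
$$
|\zeta|_*=(3\xi^2+|\eta|^2)^{\frac12},\qquad\text{for which}\quad \partial_\xi\omega=|\zeta|_*^2 .
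$$
Fix a smooth even function $0\leq\chi\leq1$ which equals $1$ for $|\zeta|_*\leq1$ and vanishes for $|\zeta|_*\geq2$. Let $I_M$ be the Fourier multiplier with symbol $\chi(\zeta/M)$.

We use the local theory in the following form.

\begin{prop}[\cite{Ki,RV,Gr}]\label{LWP}
For every $u_0\in H^s(\R^d)$, problem \eqref{ZK} has a solution in $C([0,T];H^s)$, with $T>0$ depending only on $\|u_0\|_{H^s}$. The solution is unique in the auxiliary space in which it is constructed, and it depends continuously on $u_0$. If $u_0\in H^\sigma$ with $\sigma>s$, the solution is continuous in $H^\sigma$ as long as it exists in $H^s$.
\end{prop}

The next two lemmas are known; compare \cite{KPV,GH,MP,HeK}. We include their short proofs.

\begin{lem}\label{Str}
If $K\geq1$ and $\phi$ has spectrum in $\{K\leq|\zeta|_*\leq2K\}$, then
\begin{equation}\label{Stri}
\iint|S(t)\phi|^{k+2}\lesssim K^{ks_*-1}\|\phi\|_2^{k+2}.
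\end{equation}
\end{lem}

\begin{proof}
For fixed $\xi$, the group acts in $y$ as a Schr\"odinger group at time $t\xi$, up to a factor of modulus one. Let $q=6$ if $d=2$ and $q=4$ if $d=3$, and let $\phi_\lambda$ be the part of $\phi$ with $|\xi|\sim\lambda$. The Strichartz estimate in $L^q_{t,y}$, Minkowski's inequality and Bernstein's inequality in $x$ give
$$
\|S(t)\phi_\lambda\|_{L^q_J}\lesssim\lambda^{\frac12-\frac2q}\|\phi_\lambda\|_2 .
$$
For $d=3$ we sum by the Littlewood--Paley inequality in $x$, which proves case (C). For $d=2$ we sum over dyadic $\lambda\lesssim K$ and obtain $\iint|S(t)\phi|^6\lesssim K\|\phi\|_2^6$. Together with $\|S(t)\phi\|_\infty\lesssim K\|\phi\|_2$, this proves case (B), where $ks_c-1=k-3$.

In case (A), put $p_\pm=\xi\pm\eta/\sqrt3$, so that $\omega=\frac12(p_+^3+p_-^3)$. In the dual coordinates $X_\pm$, the group is a tensor product of two Airy groups. By symmetry we may assume that $|p_+|\sim K$ on the spectrum.

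On the part $|p_-|\sim\lambda\geq1$, the kernel is bounded by $C(K\lambda)^{-1/2}|t|^{-1}$. The $TT^*$ argument gives the $L^4$ estimate with constant $C(K\lambda)^{-1/8}$, which is summable over dyadic $\lambda\geq1$. On the part $|p_-|\lesssim1$, the one-dimensional kernel bound $C(K|t|)^{-1/2}$ gives the estimate in $L^8_tL^4_{X_+}L^2_{X_-}$ with constant $CK^{-1/8}$. We then use Bernstein's inequality in $X_-$ and $|J|\leq1$. Altogether $\|S(t)\phi\|_{L^4_J}\lesssim K^{-1/8}\|\phi\|_2$.
\end{proof}

\begin{lem}\label{Bil}
Let $0<H<K$. If $\phi_1$ has spectrum in $\{|\zeta|_*\geq K\}$ and $\phi_2$ has spectrum in $\{|\zeta|_*\leq H\}$, then
$$
\|S(t)\phi_1\,S(t)\phi_2\|_{L^2_J}^2\lesssim\frac{H^{d-1}}{K^2-H^2}\|\phi_1\|_2^2\|\phi_2\|_2^2 .
$$
\end{lem}

\begin{proof}
Fix $\zeta$ and $\eta_2$. The function $\xi_2\mapsto\omega(\zeta-\zeta_2)+\omega(\zeta_2)$ is a polynomial of degree at most two. Its derivative $|\zeta_2|_*^2-|\zeta-\zeta_2|_*^2$ has modulus at least $K^2-H^2$ when $\zeta-\zeta_2$ and $\zeta_2$ lie in the two spectra. Also, $\eta_2$ ranges over a set of measure $O(H^{d-1})$. Hence the convolution of the two measures $d\zeta$ carried by $\{\tau=\omega(\zeta)\}$ over these spectra is bounded by $CH^{d-1}/(K^2-H^2)$. The claim follows from Plancherel's theorem and the Cauchy--Schwarz inequality.
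\end{proof}

For a right-continuous $f:J\to L^2$, let
$$
\|f\|_{V(J)}=\|f(\min J)\|_2+\sup\Big(\sum_i\|S(-t_i)f(t_i)-S(-t_{i-1})f(t_{i-1})\|_2^2\Big)^{\frac12},
$$
where the supremum is over finite increasing sequences in $J$. This is the $V^2$ norm of \cite{KT,HHK}. It dominates $\sup_J\|f(t)\|_2$, and it is subadditive when $J$ is cut into consecutive intervals. A bounded Fourier multiplier acts on it with norm at most the supremum of its symbol.

An \emph{atom} is a function $a=\sum_i\mathbf 1_{[t_{i-1},t_i)}(t)S(t)\phi_i$ with $\sum_i\|\phi_i\|_2^2\leq1$. It satisfies $\|a\|_{V(J)}\leq3$. If $\partial_tf+\partial_x\Delta f=F$, then duality in $\ell^2(L^2)$ gives
\begin{equation}\label{dual}
\|f\|_{V(J)}=\|f(\min J)\|_2+\sup_{a\text{ atom}}\Big|\iint Fa\Big| .
\end{equation}
The following transfer principle is a form of the interpolation argument in \cite{KT,HHK}.

\begin{lem}\label{transfer}
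Let $f(t)$ have spectrum in a fixed set $\Sigma$.
\begin{itemize}
\item[(1)] If $\Sigma\subset\{K\leq|\zeta|_*\leq2K\}$, then \eqref{Stri} holds with $f$ and $\|f\|_{V(J)}$ in place of $S(t)\phi$ and $\|\phi\|_2$.
\item[(2)] Let $G\in L^\infty_J$ satisfy $\|GS(t)\phi\|_{L^2_J}\leq B\|\phi\|_2$ for all $\phi$ with spectrum in $\Sigma$. Then
$$
\|Gf\|_{L^2_J}\lesssim B\log\big(2+\|G\|_{L^\infty_J}/B\big)\|f\|_{V(J)} .
$$
\end{itemize}
\end{lem}

\begin{proof}
Let $\|f\|_{V(J)}=1$ and $g(t)=S(-t)f(t)$. For $n\geq0$ put $t_0=\min J$ and
$$
t_{i+1}=\inf\{t>t_i:\|g(t)-g(t_i)\|_2>2^{-n}\}.
$$
There are at most $4^n+1$ such times. The step function $g_n$ which equals $g(t_i)$ from $t_i$ up to the next such time satisfies $\sup_J\|g-g_n\|_2\leq2^{-n}$. With $g_{-1}=0$, we have $f=\sum_nf_n$, where $f_n=S(t)(g_n-g_{n-1})$. Each $f_n$ consists of $O(4^n)$ linear waves of norm $O(2^{-n})$ on disjoint time intervals.

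Claim (1) follows because $(4^n2^{-(k+2)n})^{1/(k+2)}$ is summable. For (2), sum the bounds $\|Gf_n\|_{L^2_J}\lesssim\min(B,2^{-n}\|G\|_{L^\infty_J})$.
\end{proof}

Finally we fix a weight. Let $\psi$ be the convolution of $\langle x\rangle^{-2}$ with a non-zero, non-negative, even Schwartz function on $\R$ whose spectrum lies in $[-\theta/8,\theta/8]$. Then $\psi\sim\langle x\rangle^{-2}$ and $|\psi''|\lesssim\psi$. Put $\psi_M(x)=M\psi(Mx)$.

\begin{lem}\label{weight}
Let $h$ be a Schwartz function on $\R^d$, $h_R=R^dh(R\,\cdot)$, $R\geq M$, and $1\leq r<\infty$. For all $x_0\in\R$,
\begin{align}
\int\psi_M(x-x_0)|h_R*f|^r\,dx\,dy&\leq C_{h,r}\int\psi_M(x-x_0)|f|^r\,dx\,dy,\label{w1}\\
\sup_y|h_M*f(x_0,y)|^r&\leq C_{h,r}\int\psi_M(x-x_0)\sup_y|f(x,y)|^r\,dx.\label{w2}
\end{align}
\end{lem}

\begin{proof}
H\"older's inequality gives $|h_R*f|^r\leq C_{h,r}\,|h_R|*|f|^r$. For \eqref{w1}, use $\psi_M(x+x')\lesssim\langle Rx'\rangle^2\psi_M(x)$. For \eqref{w2}, use $\int|h_M(x,y)|\,dy\leq C_h\psi_M(x)$.
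\end{proof}

\section{The energy and the modified energies}

\subsection{Conservation laws and the a priori assumptions}
Smooth solutions of \eqref{ZK} conserve the mass $\|u\|_2^2$ and the energy
$$
E(u)=\int\Big(\frac12|\nabla u|^2+\frac{\mu}{k+2}u^{k+2}\Big)dx\,dy .
$$
By approximation, $H^s$ solutions conserve the mass. The first modified energy is $E(I_Nu)$. We measure the solution with the norm
$$
\|f\|_{(N)}=\big\|\min\big(N^{s-1}\langle\zeta\rangle,\langle\zeta\rangle^s\big)\hat f\big\|_2 .
$$
It satisfies $\|f\|_{(N)}\leq\|f\|_{H^s}\leq N^{1-s}\|f\|_{(N)}$. By dominated convergence, $\|f\|_{(N)}\to0$ as $N\to\infty$, uniformly on compact subsets of $H^s$.

Until the end of Section 6, $u\in C([0,T];H^\infty)$ is a solution with $T\leq1$ and
\begin{equation}\label{hyp}
\sup_{[0,T]}\|u(t)\|_{(N)}<\varepsilon,\qquad \|u_0\|_2^2<\log N,\qquad \sup_{[0,T]}\int(I_Nu)^{k+2}<N^{2-2s}\log N .
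\end{equation}
All intervals $J$ are contained in $[0,T]$. All frequency thresholds $L,M$ lie in $[c_0N,N]$, where $c_0=c_0(d,k,s)$ is fixed in Section 6.3. The number $\varepsilon$ is small in terms of $d,k,s$, and $N$ is large in terms of $d,k,s,\varepsilon$.

By \eqref{hyp} and the Cauchy--Schwarz inequality on the Fourier side, for all $1\leq R\leq N$ we have
\begin{equation}\label{Linf}
\|I_Ru\|_{H^1}\lesssim N^{1-s},\qquad \|I_Ru\|_\infty\lesssim N^{\frac d2-s}(\log N)^{\frac12}.
\end{equation}
In particular,
\begin{equation}\label{Linfk}
\|I_Ru\|_\infty^k\lesssim N^{2-k\alpha+},\qquad\text{and so}\qquad \|I_Ru\|_\infty^k\leq(c_0N)^2 .
\end{equation}

\subsection{The localized modified energy}
Let $0\leq\Theta\leq N^2$, $w=I_Mu$ and $v=I_{\theta M}u$. Define
$$
e=\Theta w^2+\frac12|\nabla w|^2+\frac\mu{k+2}w^{k+2},\qquad e_+=\Theta w^2+|\nabla w|^2+w^{k+2}.
$$
We call a bounded function $b=b(x)$ an \emph{$M$-weight} if $b'=\psi_M*\rho$ with $0\leq\rho\in L^1(\R)$. Constants are $M$-weights. Every $M$-weight satisfies $|b'''|\lesssim M^2b'$, and its spectrum lies in $\{|\zeta|_*\leq\theta M/4\}$.

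For a function $f$, let $g=I_Mf$ and $F=\mu\,\partial_xI_M(f^{k+1})$, and put
\begin{equation}\label{Nb}
\mathcal N_b(f)=\int b\,\Big(-\mu g^{k+1}\partial_x\Delta g+\nabla g\cdot\nabla F+2\Theta gF+\mu g^{k+1}F\Big)dx\,dy .
\end{equation}
The part of the increment which is not a flux is
$$
\mathcal R_b=\mathcal N_b(u)-\mathcal N_b(v).
$$

\begin{lem}\label{local}
There is a constant $C_*=C_*(d,k)$ such that every $M$-weight $b$ satisfies
$$
\Big|\int b\,\partial_te-\mathcal R_b\Big|\leq C_*M^2\int b'e_+ .
$$
In particular, $\frac d{dt}E(I_Mu)=\mathcal R_1$ when $\Theta=0$.
\end{lem}

\begin{proof}
Since $\partial_tw=-\partial_x\Delta w+\mu\partial_xI_M(u^{k+1})$, we have
\begin{equation}\label{split}
\int b\,\partial_te-\mathcal R_b=-\int b\,\big(2\Theta w\,\partial_x\Delta w+\nabla w\cdot\nabla\partial_x\Delta w\big)+\mathcal N_b(v).
\end{equation}
Integration by parts gives Kato's identity
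\begin{equation}\label{Kato}
-2\int bf\,\partial_x\Delta f=\int b'''f^2-\int b'\big(3f_x^2+|\nabla_yf|^2\big).
\end{equation}
We apply it to $w$ and to its first derivatives. Integrating \eqref{w1} against $\rho(x_0)\,dx_0$ shows that \eqref{w1} also holds with the weight $b'$. Hence each further derivative of $w$ costs a factor $O(M)$ in $L^2(b'\,dx\,dy)$. The first term on the right of \eqref{split} is therefore $O(M^2\int b'e_+)$.

Since $2(k+1)\theta\leq1$, the operator $I_M$ fixes both $v$ and $p=\mu v^{k+1}$. Moreover,
$$
-\int bp\,\partial_x\Delta v=\int b\,\nabla p\cdot\nabla v_x+\int b'p\,v_{xx}.
$$
It follows that
$$
\mathcal N_b(v)=\int b'\Big(p\,v_{xx}-\nabla p\cdot\nabla v-\frac12p^2-\frac{2(k+1)}{k+2}\,\mu\Theta v^{k+2}\Big).
$$
By \eqref{Linfk} we have $\|v\|_\infty^k\leq M^2$. So the expression in parentheses is bounded by a multiple of $v_{xx}^2+M^2(\Theta v^2+|\nabla v|^2+v^{k+2})$. As $v=I_{\theta M}w$, another application of \eqref{w1} completes the proof.
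\end{proof}

\section{The resonant decomposition}

\subsection{Thin shells and low functions}
Let
$$
\kappa=1+\frac1{\log N},\qquad \K=\{1,\kappa,\kappa^2,\dots\}.
$$
The letters $K,H,L$ now denote elements of $\K$. Let $\Pi_K$ be the sharp Fourier projection onto the shell $\Sigma_K=\{K\leq|\zeta|_*<\kappa K\}$. A constant $\Gamma=\Gamma(d,k)\geq4$ will be fixed in Proposition \ref{inter}.

\begin{defn}
Fix an interval $J$ and a threshold $L$.
\begin{itemize}
\item[(1)] A \emph{wave} of frequency $K\geq L$ and size $A$ is a function $f=\Pi_Kf$ with $\|f\|_{V(J)}\leq AK^{-s}$.
\item[(2)] A \emph{low function} of size $A$ is a function $g$ with spectrum in $\{|\zeta|_*\leq2L\}$ such that $\|g\|_{L^\infty_J}\leq AN^4$ and
\begin{equation}\label{low}
\iint|S(t)\phi|^2g^k\leq A^kK^{-1-\frac\alpha2}\|\phi\|_2^2\qquad\text{whenever }K\geq\Gamma L,\ \phi=\Pi_K\phi .
\end{equation}
We assign the frequency $L$ to a low function.
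\end{itemize}
A \emph{piece} is a wave or a low function.
\end{defn}

A time-independent spatial translate of a piece is a piece with the same frequency and size. For \eqref{low} this is seen by translating $\phi$.

We put
$$
\nu_K=\nu_K(J)=K^s\|\Pi_Ku\|_{V(J)}.
$$
We say that $(J,L)$ is \emph{controlled} if $I_Lu$ is low of size $N^\beta$ and $\nu_K(J)\leq N^\beta$ for all $K\geq L$. In that case
\begin{equation}\label{dec}
u=I_Lu+\sum_{K\geq L}u_K,\qquad u_K=\Pi_K(1-I_L)u,
\end{equation}
is a decomposition into pieces, and $u_K$ has size $\nu_K$.

\subsection{Upper bounds for resonant and non-resonant interactions}

\begin{lem}\label{pair}
Let $f$ be a wave of frequency $K\geq\Gamma L$, and let $g$ be a piece of frequency $H\leq K$, both of size $1$. Then
$$
\iint f^2g^k\lesssim
\begin{cases}
K^{-1-2s}&\text{in all cases},\\
K^{-1-2s-\frac\alpha2+}&\text{if }H\leq K/\kappa^2 .
\end{cases}
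$$
\end{lem}

\begin{proof}
If $H\in\{K,K/\kappa\}$, then $g$ is a wave. H\"older's inequality and Lemma \ref{transfer}(1) give the bound $K^{ks_*-1-(k+2)s}\leq K^{-1-2s}$.

Let $H\leq K/\kappa^2$. If $g$ is low, apply Lemma \ref{transfer}(2) with $G=|g|^{k/2}$ and use \eqref{low}. The logarithm is $O(\log K)$ because $K\gtrsim N$.

If $g$ is a wave, its spectrum lies in $\{|\zeta|_*\leq\kappa H\}$, and $K^2-\kappa^2H^2\gtrsim K^2/\log N$. We apply Lemma \ref{Bil}, and then Lemma \ref{transfer}(2) to each factor in turn. By Bernstein's inequality the logarithms are again $O(\log K)$. We obtain
$$
\|fg\|_{L^2_J}^2\lesssim K^{-2-2s+}H^{d-1-2s}.
$$
Since $\|g\|_{L^\infty_J}\lesssim H^{d/2-s}$, this gives
$$
\iint f^2g^k\lesssim K^{-2-2s+}H^{1-k\alpha}\lesssim K^{-1-2s-\alpha+}.\qedhere
$$
\end{proof}

The frequencies of a tuple of pieces will be ordered as $K_1\geq K_2\geq\cdots$. Suppose that there are at most $2k+2$ pieces, that $K_1>L$, and that some points of their spectra, one from each, have a sum of $|\cdot|_*$-norm at most $K_1/2$. Then $K_1/2\leq(2k+1)\,2K_2$, and so
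\begin{equation}\label{toptwo}
K_2\geq\theta K_1 .
\end{equation}
A tuple of $k+2$ pieces is called \emph{resonant} if $K_{k+2}\geq K_1/\kappa$, and \emph{non-resonant} otherwise.

\begin{prop}\label{multi}
Let $f_1,\dots,f_{k+2}$ be pieces of sizes $A_1,\dots,A_{k+2}$, whose frequencies satisfy \eqref{toptwo} and $K_1\geq\Gamma L/\theta$. Then
\begin{equation}\label{res}
\iint\prod_i|f_i|\lesssim K_1^{-1-2s}\prod_iA_i .
\end{equation}
If the tuple is non-resonant, then
\begin{equation}\label{nonres}
\iint\prod_i|f_i|\lesssim K_1^{-1-2s-4\delta+}\prod_iA_i .
\end{equation}
\end{prop}

\begin{proof}
We may take $A_i=1$. Since $K_1\sim K_2\geq\Gamma L$, both $f_1$ and $f_2$ are waves. By H\"older's inequality,
$$
\iint\prod_i|f_i|\leq\prod_{j=1}^2\prod_{i=3}^{k+2}\Big(\iint f_j^2f_i^k\Big)^{\frac1{2k}} .
$$
Apply Lemma \ref{pair} to each factor. In the non-resonant case, the factor with $j=1$ and $i=k+2$ gains $K_1^{-\alpha/(4k)+}=K_1^{-4\delta+}$.
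\end{proof}

For a given $K_1\gtrsim N$, each of the other frequencies takes $O(\log^2K_1)$ values. Suppose that all sizes are $O(N^\beta)$, so that $\prod_iA_i\lesssim N^\delta$. Summing \eqref{nonres} over the frequencies, we obtain for $R\geq\Gamma L/\theta$
\begin{equation}\label{sum}
\sum_{\substack{\text{non-resonant}\\ K_1\geq R,\ K_2\geq\theta K_1}}\ \iint\prod_i|f_i|\lesssim R^{-1-2s-2\delta}.
\end{equation}

\subsection{The Duhamel term}

\begin{prop}\label{Duh}
Let $(J,L)$ be controlled, $t_0=\min J$, and $K\geq\Gamma L/\theta$. Then
\begin{equation}\label{duh}
\nu_K\leq K^s\|\Pi_Ku(t_0)\|_2+C\big(\nu_{K/\kappa}+\nu_K+\nu_{\kappa K}\big)^{k+1}+K^{-\delta}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{dual}, we have to estimate
\begin{equation}\label{test}
K^{1+2s}\Big|\iint f\,u^{k+1}\Big|,\qquad f=K^{-1-s}\partial_x\Pi_Ka,
\end{equation}
for an atom $a$. The function $f$ is a wave of frequency $K$ and size $O(1)$. Insert \eqref{dec} in each factor $u$. Every non-zero term satisfies $K_1\geq K$ and \eqref{toptwo}.

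By \eqref{sum}, the non-resonant terms contribute $O(K^{-2\delta})$, which is at most $K^{-\delta}$ for large $N$. In a resonant term, all frequencies belong to $\{K/\kappa,K,\kappa K\}$. There are $O(1)$ such terms, and we apply \eqref{res} to them.
\end{proof}

\section{An upper bound on the increment of the modified energies}

We put $\Gamma_1=8\Gamma/\theta^2$.

\begin{prop}\label{rem}
Let $(J,L)$ be controlled and $\Gamma_1L\leq M\leq N$. Let $b\in L^\infty(J\times\R)$ be an $M$-weight at each time. Then
\begin{equation}\label{remb}
\int_J|\mathcal R_b|\,dt\lesssim\|b\|_{L^\infty}N^{2-2s}\Big(N^{-2\delta}+\sum_{K\geq\theta M/4}\Big(\frac NK\Big)^{1+2s}\nu_K^{k+2}\Big).
\end{equation}
\end{prop}

\begin{proof}
Write $u=v+h$. Since $2L\leq\theta M$, we have
$$
v=I_Lu+\sum_{K\geq L}I_{\theta M}u_K,\qquad h=\sum_{K\geq\theta M/2}(1-I_{\theta M})u_K .
$$
The summands of frequency $K$ are waves of size $\nu_K$. Expand the multilinear expressions in \eqref{Nb} into these pieces. The terms which contain only pieces of $v$ cancel against $\mathcal N_b(v)$. Every remaining term contains a piece of $h$, so
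$$
K_1\geq\theta M/2\geq\Gamma L/\theta .
$$
The spectrum of $b$ lies in $\{|\zeta|_*\leq K_1/2\}$. Hence the non-zero terms satisfy \eqref{toptwo}.

A derivative of order $j$ composed with $I_M$ is a convolution whose kernel has $L^1$ norm $O(M^j)$. Thus each term is a superposition of integrals of $b$ times a product of translated pieces. The superposition is taken against a time-independent measure. Its total variation is $O(M^3+\Theta M)=O(N^3)$ for the first three terms of \eqref{Nb}, and $O(N)$ for the last one.

\smallskip
\noindent\textbf{The terms of degree $k+2$.} By \eqref{sum}, the non-resonant tuples contribute $O(\|b\|_{L^\infty}N^3N^{-1-2s-2\delta})$. By \eqref{res}, the resonant tuples contribute at most
$$
C\|b\|_{L^\infty}N^3\sum_{K_1\geq\theta M/2}K_1^{-1-2s}(\nu_{K_1}+\nu_{K_1/\kappa})^{k+2}.
$$
Both bounds are acceptable.

\smallskip
\noindent\textbf{The term of degree $2k+2$.} The $k+1$ factors which come from $g^{k+1}$ in \eqref{Nb} have frequency at most $2M$. We can therefore select $k$ factors of frequency at most $2M$, other than the two with the largest frequencies. Indeed, either at least $k$ of those $k+1$ factors are available, or the two largest frequencies are among them, and then all frequencies are at most $2M$.

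By \eqref{hyp}, \eqref{Linf} and Bernstein's inequality, the product of the selected factors is $O(N^{2-k\alpha+})$ in $L^\infty_J$. We apply \eqref{res} to the other $k+2$ factors. After summation the contribution is at most
$$
C\|b\|_{L^\infty}\,N\cdot N^{2-k\alpha+}\cdot N^\delta\sum_{K_1\geq\theta M/2}K_1^{-1-2s+}\lesssim\|b\|_{L^\infty}N^{2-2s-2\delta}.\qedhere
$$
\end{proof}

We now choose the weight by means of a linear wave.

\begin{prop}\label{inter}
Let $(J,L)$ be controlled, and let $M\in\K$ satisfy $\Gamma_1L\leq M\leq N/2$. Suppose that $\nu_K(J)\leq1$ for $K\geq\theta M/4$. Then $I_Mu$ is low of size $1$ on $J$ for the threshold $M$.
\end{prop}

\begin{proof}
The $L^\infty$ bound follows from \eqref{Linf}, so only \eqref{low} has to be proved. Let $w=I_Mu$ and $\Theta=N^{2-2s}\log^2N$. If $d=2$, then $\|w\|_\infty^2\leq\Theta$ by \eqref{Linf}. Hence $e\sim e_+$ pointwise, in the focusing case as well. Since $w=I_MI_Nu$, assumption \eqref{hyp} gives
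\begin{equation}\label{totale}
\sup_J\int e_+\lesssim N^{2-2s+}.
\end{equation}

\smallskip
\noindent\textbf{Step 1. The interaction functional.} Let $K\geq\Gamma M$, $\phi=\Pi_K\phi$, $\|\phi\|_2=1$, and $z=S(t)\phi$. Put
$$
\rho=\int z^2\,dy,\qquad j=\int\big(3z_x^2+|\nabla_yz|^2\big)dy,\qquad b(t,x)=\int_{-\infty}^x(\psi_M*\rho)(t,x')\,dx' .
$$
Then $b(t,\cdot)$ is an $M$-weight and $0\leq b\lesssim1$. By \eqref{Kato} we have $\partial_t\rho=\partial_xj-\partial_x^3\rho$, so
$$
\partial_tb=\psi_M*j-\psi_M''*\rho .
$$
There are fixed Schwartz functions $h^1,\dots,h^d$ such that $z=K^{-1}\sum_ih^i_K*\partial_iz$. Thus \eqref{w1} gives $\psi_M*j\geq cK^2\,\psi_M*\rho$, and
$$
\partial_tb\geq(cK^2-CM^2)\,\partial_xb .
$$
The constants $c$ and $C$, the constants in $e\sim e_+$, and the constant $C_*$ of Lemma \ref{local} depend only on $d$ and $k$. We fix $\Gamma$ large in terms of them. Lemma \ref{local} then gives, for some $c'>0$,
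$$
\frac d{dt}\int b\,e=\int(\partial_tb)\,e+\int b\,\partial_te\geq c'K^2\int(\partial_xb)\,e_+-|\mathcal R_b| .
$$
Integrate over $J$, and use \eqref{totale} and \eqref{remb}. The sum in \eqref{remb} is $O(\log N)$. Therefore
\begin{equation}\label{flux}
\iint(\psi_M*\rho)\,e_+\lesssim K^{-2}N^{2-2s+}.
\end{equation}

\smallskip
\noindent\textbf{Step 2. A trace inequality.} We claim that, for all $t$ and $x$,
\begin{equation}\label{trace}
\sup_yw^k\lesssim D\int e_+\,dy,\qquad D=\begin{cases}\Theta^{\frac{k-4}4},&d=2,\\ \log N,&d=3.\end{cases}
\end{equation}
In case (A) this follows from $\sup_yw^2\leq2\|w\|_{L^2_y}\|w_y\|_{L^2_y}$. In case (B) we use
$$
\sup_y|w|^{\frac{k+4}2}\lesssim\int|w|^{\frac{k+2}2}|w_y|\,dy\lesssim\int e_+\,dy
$$
and $\|w\|_\infty\leq\Theta^{1/2}$. In case (C), the function $w(t,x,\cdot)$ on $\R^2$ has spectrum in $\{|\eta|\leq N\}$, so that $\sup_yw^2\lesssim(\log N)\|w\|_{H^1_y}^2$. This proves \eqref{trace}.

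By \eqref{w2} and \eqref{trace}, we have $\sup_yw^k\lesssim D\,\psi_M*\int e_+\,dy$. Since $\psi$ is even, \eqref{flux} yields
$$
\iint z^2w^k\leq\int_J\int_\R\rho\,\sup_yw^k\,dx\,dt\lesssim K^{-2}DN^{2-2s+}.
$$
Up to logarithms, $DN^{2-2s}$ equals $N^{1-k\alpha/2}$ if $d=2$ and $N^{1-2\alpha}$ if $d=3$. The last bound is therefore $O(K^{-2}N^{1-\alpha+})$. As $K\gtrsim N$ and $N$ is large, it is at most $K^{-1-\alpha/2}$.
\end{proof}

\section{Induction on time and frequency}

By \eqref{hyp}, there is $C_0=C_0(c_0,s)\geq1$ such that
\begin{equation}\label{nu}
\sup_{[0,T]}K^s\|\Pi_Ku(t)\|_2\leq\nu:=C_0\varepsilon\qquad\text{for all }K\geq c_0N .
\end{equation}
We say that $\mathcal P(L,\tau)$ holds if, on every $J$ with $|J|\leq\tau$, the function $I_Lu$ is low of size $1$ for the threshold $L$, and $\nu_K(J)\leq2\nu$ for all $K\geq L$.

\subsection{Short intervals}

\begin{lem}\label{base}
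There is $C_1=C_1(d,k)$ such that $\mathcal P(L,N^{-C_1})$ holds for every threshold $L$.
\end{lem}

\begin{proof}
Let $|J|\leq N^{-C_1}$. We first show that any $g$ with spectrum in $\{|\zeta|_*\leq2L\}$ and $\|g\|_{V(J)}\leq N^2$ is low of size $1$. Bernstein's inequality gives $\|g\|_{L^\infty_J}\leq N^4$. Let $K\geq\Gamma L$ and $\phi=\Pi_K\phi$, with $\|\phi\|_2=1$. Lemmas \ref{Bil} and \ref{transfer} give $\|gS(t)\phi\|_{L^2_J}\lesssim N^3K^{-1+}$. Hence
$$
\iint|S(t)\phi|^2g^k\lesssim N^{4k}\min(|J|,K^{-2+})\lesssim N^{4k}|J|^{\frac15}K^{-\frac32}.
$$
This implies \eqref{low} with $A=1$ if $C_1>20k$.

Now let $J=[t_0,t_1]$, and assume that
\begin{equation}\label{boot}
\sup_{K\geq L}\nu_K(J)\leq3\nu,\qquad\|I_Lu\|_{V(J)}\leq N^2 .
\end{equation}
By the preceding paragraph, $(J,L)$ is controlled. Expand \eqref{test} for any $K\geq L$. The tuples with $K_1\geq\Gamma L/\theta$ are estimated as in Proposition \ref{Duh}. In the other tuples all frequencies are $O(N)$. By H\"older's and Bernstein's inequalities they contribute at most $|J|N^{C(d,k)}$, which is at most $N^{-1}$ if $C_1$ is large. Thus
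$$
\nu_K(J)\leq\nu+C(9\nu)^{k+1}+K^{-\delta}+N^{-1}\leq2\nu .
$$

To estimate $I_Lu$, we use \eqref{dual} and expand $\iint(\partial_xI_La)\,u^{k+1}$. The function $\partial_xI_La$ has $V(J)$ norm $O(N)$, so it is low of size $1$. The tuples with $K_1\geq\Gamma L/\theta$ are therefore non-resonant, and \eqref{sum} applies to them. The other tuples are bounded as before. We get $\|I_Lu\|_{V(J)}\leq\|u_0\|_2+1\leq N$.

Both bounds in \eqref{boot} have been strictly improved, and they hold when $t_1=t_0$. Their left sides are continuous in $t_1$, because $S(-t)u(t)$ is Lipschitz in $t$ with values in $H^s$. The lemma follows by continuity.
\end{proof}

\subsection{The inductive step}
Let $n=\lfloor\beta\log_2N\rfloor$. Then
\begin{equation}\label{kappan}
N^{\beta/2}\leq2^n\leq N^\beta,\qquad \kappa^n\leq e^{\beta/\log2}\leq2 .
\end{equation}

\begin{lem}\label{step}
Let $L,M\in\K$ be thresholds with $\Gamma_1L\leq M\leq N/2$. Then $\mathcal P(L,\tau)$ implies $\mathcal P(M,2^n\tau)$.
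\end{lem}

\begin{proof}
An interval $J$ with $|J|\leq2^n\tau$ is a union of $2^n$ consecutive intervals of length at most $\tau$. By subadditivity and $2\nu\leq1$, the pair $(J,L)$ is controlled. So \eqref{duh} is available on all such intervals.

We claim that, for $i=0,1,\dots,n$,
\begin{equation}\label{inner}
\nu_K(J)\leq2\nu\qquad\text{if }|J|\leq2^i\tau\text{ and }K\geq\kappa^i\,\Gamma L/\theta .
\end{equation}
For $i=0$ this is part of $\mathcal P(L,\tau)$. Assume \eqref{inner} for some $i<n$, and let $|J|\leq2^{i+1}\tau$ and $K\geq\kappa^{i+1}\Gamma L/\theta$. Cutting $J$ in half, we find that $\nu_H(J)\leq4\nu$ for $H\in\{K/\kappa,K,\kappa K\}$. By \eqref{duh} and \eqref{nu},
$$
\nu_K(J)\leq\nu+C(12\nu)^{k+1}+K^{-\delta}\leq2\nu,
$$
because $\varepsilon$ is small and $N$ is large. This proves \eqref{inner}.

By \eqref{kappan}, we have $\kappa^n\Gamma L/\theta\leq2\Gamma L/\theta\leq\theta M/4$. Hence $\nu_K(J)\leq2\nu$ whenever $|J|\leq2^n\tau$ and $K\geq\theta M/4$. Proposition \ref{inter} now shows that $I_Mu$ is low of size $1$ on every such interval.
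\end{proof}

\subsection{The whole interval}
We fix
$$
m=\lceil2C_1/\beta\rceil,\qquad c_0=(2\Gamma_1)^{-m-1}.
$$
This is legitimate because $\Gamma$ and $C_1$ depend only on $d$ and $k$.

\begin{prop}\label{whole}
There is a threshold $L\leq N/\Gamma_1$ for which $\mathcal P(L,1)$ holds.
\end{prop}

\begin{proof}
Choose $L_0\in\K\cap[c_0N,2c_0N]$, and then $L_{j+1}\in\K\cap[\Gamma_1L_j,2\Gamma_1L_j]$ for $0\leq j<m$. We have $L_m\leq N/\Gamma_1$. Lemma \ref{base} and $m$ applications of Lemma \ref{step} give $\mathcal P(L_m,2^{mn}N^{-C_1})$. Finally, $2^{mn}\geq N^{m\beta/2}\geq N^{C_1}$.
\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{conc}}

\subsection{Almost conservation law}

\begin{prop}\label{ACL}
There is $\varepsilon_0=\varepsilon_0(d,k,s)>0$ with the following property. Let $0<\varepsilon\leq\varepsilon_0$ and $N\geq N_0(d,k,s,\varepsilon)$. Let $u\in C([0,T];H^s)$, $T\leq1$, be a solution which satisfies \eqref{hyp}. Then, for all $t\in[0,T]$,
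\begin{align}
\|(1-I_N)u(t)\|_{H^s}&\lesssim\|u_0\|_{(N)}+\varepsilon^3,\label{high}\\
|E(I_Nu(t))-E(I_Nu_0)|&\lesssim\varepsilon^4N^{2-2s}.\label{incr}
\end{align}
\end{prop}

\begin{proof}
The inequalities in \eqref{hyp} are strict, and all the quantities involved are continuous on $H^s$. By Proposition \ref{LWP} we may therefore assume that $u\in C([0,T];H^\infty)$.

Let $J=[0,T]$, and take $L$ from Proposition \ref{whole}. Then $(J,L)$ is controlled and $\nu_K\lesssim\varepsilon$ for $K\geq L$. Since $\theta N/4\geq\Gamma L/\theta$, Proposition \ref{Duh} gives
$$
\nu_K\leq K^s\|\Pi_Ku_0\|_2+C\varepsilon^2(\nu_{K/\kappa}+\nu_K+\nu_{\kappa K})+K^{-\delta}\qquad\text{for }K\geq\theta N/4 .
$$
Let $Y=(\sum_{K\geq\theta N/4}\nu_K^2)^{1/2}$, which is finite because $u$ is smooth. Take $\ell^2$ norms in the last inequality. Only one shell below $\theta N/4$ occurs on the right, and its $\nu_K$ is $O(\varepsilon)$. Hence
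$$
Y\lesssim\|u_0\|_{(N)}+\varepsilon^2(Y+\varepsilon)+N^{-\delta}(\log N)^{\frac12}.
$$
For small $\varepsilon$ and large $N$ we conclude that $Y\lesssim\|u_0\|_{(N)}+\varepsilon^3$. This proves \eqref{high}, and it shows that $Y\lesssim\varepsilon$.

Now apply Lemma \ref{local} and Proposition \ref{rem} with $M=N$, $\Theta=0$ and $b=1$. The left side of \eqref{incr} is at most
$$
CN^{2-2s}\big(N^{-2\delta}+Y^{k+2}\big)\lesssim\varepsilon^4N^{2-2s}.\qedhere
$$
\end{proof}

\subsection{Rescaling and the choice of $N$}
Let $u_0\in H^s$, and suppose that its maximal forward existence time $T^*$ is finite. By Proposition \ref{LWP},
\begin{equation}\label{blow}
\|u(t)\|_{(N)}\to\infty\quad\text{as }t\to T^*,\qquad\text{for every fixed }N .
\end{equation}
The scaling maps $H^s$ to itself and preserves the mass in case (A). We may therefore assume that $T^*\leq1$.

Sobolev embedding and interpolation give $\int f^{k+2}\lesssim\|f\|_{\dot H^{s_c}}^k\|\nabla f\|_2^2$. Consequently,
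$$
\|\nabla I_Nu_0\|_2^2+\int(I_Nu_0)^{k+2}\lesssim\big(1+\|u_0\|_{H^s}^k\big)N^{2-2s}\|u_0\|_{(N)}^2 .
$$
Recall that $\|u_0\|_{(N)}\to0$. For a given $\varepsilon$, all sufficiently large $N$ thus satisfy $N\geq N_0$, $\|u_0\|_2^2<\log N$, and
\begin{equation}\label{data}
\|u_0\|_{(N)}\leq\varepsilon^2,\qquad \|\nabla I_Nu_0\|_2^2+\int(I_Nu_0)^{k+2}\leq\varepsilon^4N^{2-2s}.
\end{equation}
By conservation of mass, $N^{s-1}\|u(t)\|_2\leq\|u_0\|_{(N)}\leq\varepsilon^2$. On any interval $[0,T]$ on which \eqref{hyp} holds, Proposition \ref{ACL} therefore gives
\begin{equation}\label{final}
|E(I_Nu(t))|\lesssim\varepsilon^4N^{2-2s},\qquad \|u(t)\|_{(N)}\leq N^{s-1}\|\nabla I_Nu(t)\|_2+C\varepsilon^2 .
\end{equation}

\subsection{Proof of Theorem \ref{main}}
By persistence of regularity it suffices to treat $s<1$. By the symmetry $(t,x,y)\mapsto(-t,-x,y)$ it suffices to treat positive times. Suppose that $T^*<\infty$, and rescale as above.

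There is a constant $C_2$, depending only on $k$ and $\|u_0\|_2$, such that
\begin{equation}\label{coer}
\|\nabla f\|_2^2+\int f^{k+2}\leq C_2E(f)\qquad\text{whenever }\|f\|_2\leq\|u_0\|_2 .
\end{equation}
This is clear if $\mu=1$. If $\mu=-1$, it follows from $\|u_0\|_2<\|Q\|_2$ and Weinstein's inequality \cite{We},
$$
\int f^4\leq2\,\|Q\|_2^{-2}\|f\|_2^2\|\nabla f\|_2^2 .
$$

Fix $\varepsilon\leq\varepsilon_0$ small in terms of $C_2$, and then fix $N$ as in Section 7.2. Suppose that, on some interval $[0,T]\subset[0,T^*)$,
\begin{equation}\label{boot2}
\|u(t)\|_{(N)}\leq\frac\varepsilon2,\qquad\int(I_Nu(t))^{k+2}\leq N^{2-2s}.
\end{equation}
Then \eqref{hyp} holds. Since $\|I_Nu(t)\|_2\leq\|u_0\|_2$, estimates \eqref{final} and \eqref{coer} give
$$
\|u(t)\|_{(N)}\leq C(C_2^{1/2}+1)\varepsilon^2\leq\frac\varepsilon4,\qquad \int(I_Nu(t))^{k+2}\leq CC_2\varepsilon^4N^{2-2s}\leq\frac12N^{2-2s}.
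$$
By \eqref{data}, the bounds \eqref{boot2} hold strictly at $t=0$. By continuity they hold on all of $[0,T^*)$, which contradicts \eqref{blow}. Hence the solution is global. Uniqueness and continuous dependence on compact time intervals follow by iterating the local theory. \qed

\subsection{Proof of Theorem \ref{conc}}
We take $s=\frac14$ and rescale so that $T^*\leq1$. Let $\varepsilon_n\to0$. Choose $N_n\to\infty$ as in Section 7.2, and so large that $\varepsilon_nN_n^{3/4}\to\infty$ and
$$
\|u(t)\|_{(N_n)}<\frac{\varepsilon_n}2\qquad\text{for }0\leq t\leq\big(1-\tfrac1n\big)T^* .
$$
By \eqref{blow} there is a first time $t_n<T^*$ at which $\|u(t_n)\|_{(N_n)}=\varepsilon_n/2$, and $t_n\to T^*$.

For large $n$, assumption \eqref{hyp} holds on $[0,t_n]$; its third condition follows from Weinstein's inequality. Put $w_n=I_{N_n}u(t_n)$ and $\lambda_n=\|\nabla w_n\|_2^{-1}$. By \eqref{final},
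$$
\lambda_n^{-1}\geq\tfrac14\varepsilon_nN_n^{\frac34},\qquad \lambda_n^2|E(w_n)|\lesssim\varepsilon_n^2 .
$$
Thus $\lambda_n\to0$, and the functions $v_n=\lambda_nw_n(\lambda_n\,\cdot)$ satisfy
$$
\|v_n\|_2\leq\|u_0\|_2,\qquad\|\nabla v_n\|_2=1,\qquad\int v_n^4\to2 .
$$

We use the compactness theorem of Hmidi and Keraani \cite{HmK}: if $v_n$ is bounded in $H^1(\R^2)$, with $\limsup\|\nabla v_n\|_2\leq1$ and $\limsup\int|v_n|^4\geq2$, then along a subsequence some translates $v_n(\cdot+p_n)$ converge weakly in $H^1$ to a function $W$ with $\|W\|_2\geq\|Q\|_2$.

Let $B_n$ be the disc with center $\lambda_np_n$ and radius $\lambda_n^{1/2}$. By weak lower semicontinuity on every fixed disc,
$$
\liminf_{n\to\infty}\int_{B_n}w_n^2\geq\|W\|_2^2\geq\|Q\|_2^2 .
$$
Finally, $\|u(t_n)-w_n\|_2\to0$ by \eqref{high}. This proves the theorem. \qed

\end{document}
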